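# The Full Automorphism Group of Polar Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**—The affine automorphisms of a polar code are known to form a block lower-triangular affine group (BLTA). Non-affine automorphisms exist, but they have been classified only for special families. We determine the full automorphism group of every decreasing monomial code, and hence of every polar code. The group is generated by the maps that add a monomial to one variable, and its elements have a unique block lower-triangular polynomial form that can be read off the information set. This gives the exact group order, a uniform sampler and a test for whether all automorphisms are affine. We also show that distinct decreasing monomial codes are never equivalent, and we count the distinct successive cancellation (SC) decoders that the full group provides for ensemble decoding.

## I. Introduction

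Polar codes achieve the capacity of binary-input symmetric channels under SC decoding [1]. At short lengths, SC decoding can be improved by decoding several permuted copies of the received word in parallel, with permutations taken from the automorphism group of the code [2], [3].

Bardet et al. [4] described polar codes as decreasing monomial codes, proved that they are invariant under the lower-triangular affine group (LTA), and left the determination of the full group open. Geiselhart et al. [3] enlarged LTA to BLTA, and Li et al. [5] proved that BLTA contains every *affine* automorphism. However, an exhaustive search at length 8 by Pillet et al. [6] shows that non-affine automorphisms exist. The closest earlier work is by Ma and Yan [7]. They reduce the problem to a shorter code when the last variables do not occur or occur only linearly, and they treat Reed–Muller (RM) codes enlarged by one monomial. Maps that add a polynomial to a variable already appear there. To our knowledge, the general case has remained open.

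Our main contribution is the solution of this problem for all decreasing monomial codes, with no restriction on length, rate or design (Theorem 2). The inclusion of [3] and the affine classification of [5] are special cases. We then solve the equivalence problem for these codes (Theorem 3) and describe how the full group acts on the SC decoder (Theorem 4).

## II. Preliminaries

### A. Polar Codes

Let $R_n$ be the ring of functions $\mathbb F_2^n\to\mathbb F_2$. The set $\mathcal M_n$ of square-free monomials in $x_0,\dots,x_{n-1}$ is a basis, and products are reduced by $x_i^2=x_i$. For $j\le n$, we regard $R_j$ as the subring of functions of $x_0,\dots,x_{j-1}$.

An *information set* $I\subseteq\mathcal M_n$ spans a monomial code $\mathcal C$ of length $N=2^n$ and dimension $K=|I|$. As in [3], a monomial $f$ with variable indices $\operatorname{ind}(f)$ is also denoted by its row index $\sum_{i\notin\operatorname{ind}(f)}2^i$.

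### B. Partial Order

We write $f\preccurlyeq g$ if $f$ can be obtained from $g$ by repeatedly deleting a variable or replacing a variable by an absent one of smaller index.

### C. Decreasing Monomial Codes

The set $I$ and its code are *decreasing* if $f\preccurlyeq g\in I$ implies $f\in I$. Polar codes are decreasing [4]. So are the codes $\mathrm{RM}(r,n)$, $-1\le r\le n$, spanned by the monomials of degree at most $r$. The set of maximal elements of $I$ is denoted by $I_{\min}$.

### D. Automorphisms of Decreasing Monomial Codes

The group $\operatorname{Aut}(\mathcal C)$ consists of all permutations $\pi$ of $\mathbb F_2^n$ with $\mathcal C\circ\pi=\mathcal C$. The general affine group $\mathrm{GA}(2,n)$ consists of the maps $x\mapsto Ax+b$ with $A\in\mathrm{GL}(2,n)$. Its subgroups $\mathrm{LTA}(2,n)$ and $\mathrm{BLTA}(\mathbf s,n)$ are obtained by requiring $A$ to be lower-triangular, or block lower-triangular with block sizes $\mathbf s$.

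Apart from basic group theory, we use three known facts.

- **(F1)** Every decreasing code is invariant under $\mathrm{LTA}(2,n)$ [4].
- **(F2)** The words of weight $2^{n-r}$ in $\mathrm{RM}(r,n)$ are the indicator functions of the affine subspaces of dimension $n-r$ [8, Ch. 13].
- **(F3)** Every RM code is invariant under $\mathrm{GA}(2,n)$, and $\operatorname{Aut}(\mathrm{RM}(r,n))=\mathrm{GA}(2,n)$ for $1\le r\le n-2$ [8, Ch. 13, Thm. 24].

Our induction passes from one code to several shorter ones. We therefore work with a *family* $\mathcal F$ of decreasing codes in the same variables and put $\operatorname{Aut}(\mathcal F)=\bigcap_{\mathcal C\in\mathcal F}\operatorname{Aut}(\mathcal C)$. A single code is a family with one member.

## III. Substitutions in the Monomial Set

We begin with three lemmas. For codes $D,E\subseteq R_n$, the *conductor* is the space $(E:D)=\{a\in R_n: aD\subseteq E\}$.

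**Lemma 1 (Conductors):** If $D$ and $E$ are decreasing monomial codes, then so is $(E:D)$. In particular, $(E:D)\ne0$ implies $D\subseteq E$. Moreover, $(D:D)=R_q$ for some $q$.

*Proof:* Let $a\in(E:D)$, and let $u$ be a monomial of $a$ that divides no other monomial of $a$. Given a monomial $f\in D$, delete the variables of $u$ from it to obtain $f'\in D$. If $v$ is a monomial of $a$ with $vf'=uf'$, then $u\mid v$, so $v=u$. Thus $uf'=uf$ occurs in $af'\in E$, and $uf\in E$. Hence $u\in(E:D)$. Subtracting $u$ and repeating shows that $(E:D)$ is spanned by monomials.

These monomials are closed under division because those of $E$ are. By (F1), the conductor is invariant under $x_j\mapsto x_j+x_i$ for $i<j$. Together with $x_jv$ it therefore contains $x_iv$, so it is decreasing. A nonzero decreasing code contains $1$, which gives the second claim. Finally, $(D:D)$ is a decreasing code and a ring, so it is generated by an initial segment of the variables. ∎

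For $0\le j\le n$, let $\Pi_j$ be the partition of $\mathbb F_2^n$ according to the value of $(x_0,\dots,x_{j-1})$.

**Lemma 2 (Invariant Partitions):** The only partitions invariant under $\mathrm{LTA}(2,n)$ are $\Pi_0,\dots,\Pi_n$. A permutation group that contains $\mathrm{LTA}(2,n)$ and preserves none of $\Pi_1,\dots,\Pi_{n-1}$ is doubly transitive.

*Proof:* A translation-invariant partition consists of the cosets of a subspace $V$. The nonzero orbits of the stabilizer of $0$ in LTA are the sets $O_j$ of vectors whose first nonzero coordinate has index $j$. If $V\neq0$, take the least $j$ for which $V$ meets $O_j$. Then $V$ contains $O_j$ and equals its span, so the partition is $\Pi_j$.

The second claim follows from Higman's orbital graph argument (see [9]). View an orbit of the group on ordered pairs of distinct points as a graph. Its components form an invariant partition other than $\Pi_n$, so the graph is connected. It therefore contains a pair of points that differ in $x_0$. Since LTA is transitive on such ordered pairs, there is only one orbit. ∎

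**Lemma 3 (Double Transitivity):** A decreasing code $D\subseteq R_n$ with a doubly transitive automorphism group is an RM code.

*Proof:* Let $r$ be the largest degree in $D$. The cases $D=0$, $r=0$ and $r=n$ are clear, so assume $1\le r\le n-1$.

Let $Z_i$ be the set of words of $D$ of weight $2^{n-r}$ whose support contains $0$ and the $i$-th unit vector. By double transitivity, $|Z_0|=|Z_{n-1}|$. By (F2), $Z_i$ consists exactly of the words of this weight that equal $1$ at $0$ and do not depend on $x_i$. Since $D$ is decreasing, lowering all variable indices by one maps $Z_0$ injectively into $Z_{n-1}$. This map is therefore onto.

Put $g_t=\prod_{i=t}^{t+r-1}(1+x_i)$. We have $g_0\in D$. If $g_t\in D$ and $t<n-r$, then $g_t\in Z_{n-1}$, so its preimage $g_{t+1}$ lies in $D$. Hence $g_{n-r}\in D$. It follows that $x_{n-r}\cdots x_{n-1}\in D$, so $D=\mathrm{RM}(r,n)$. ∎

We now define the data that determine the group. The first definition extends the variable substitution test of [6] to monomials.

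**Definition (Admissible Substitution):** Let $a$ be a monomial not containing $x_j$. We write $x_j\Rightarrow a$ if, for every $\mathcal C\in\mathcal F$ and every monomial $f$ not containing $x_j$,

$$x_jf\in\mathcal C\quad\text{implies}\quad af\in\mathcal C .$$

In this case, the involution that adds $a(x)$ to coordinate $j$ is called an *admissible gate*.

Write $\mathcal C=\mathcal C^0\oplus x_j\mathcal C^1$, where $\mathcal C^0$ and $\mathcal C^1$ are decreasing codes in the other variables. Adding a function $a$ of these variables to coordinate $j$ preserves $\mathcal C$ if and only if $a\in(\mathcal C^0:\mathcal C^1)$. Lemma 1 then has two consequences. Every automorphism of this form is a product of admissible gates, and the monomials $a$ with $x_j\Rightarrow a$ form a decreasing set in the other variables.

**Definition (Blocks and Their Parameters):** Join the indices $i$ and $i+1$ if exchanging $x_i$ and $x_{i+1}$ preserves every code of $\mathcal F$. The resulting maximal intervals are the *blocks*, with sizes $\mathbf s=[s_0,\dots,s_{m-1}]$ and starts $\gamma_0<\dots<\gamma_{m-1}$. For a single code, this is the block structure of [3]. For block $k$, with $\gamma=\gamma_k$, define the following.

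1. $T_k=\{a\in\mathcal M_\gamma: x_\gamma\Rightarrow a\}$ and $t_k=|T_k|$.
2. If $s_k\ge2$, then $p_k$ is the number of $i<\gamma$ with $x_\gamma\Rightarrow x_ix_{\gamma+1}$. If $s_k=1$, then $p_k=0$.
3. The block is *free* if $s_k\ge3$ and $x_\gamma\Rightarrow x_{\gamma+1}x_{\gamma+2}$.

The set $T_k$ always contains $1,x_0,\dots,x_{\gamma-1}$. A free block has $p_k=\gamma_k$, since $x_ix_{\gamma+1}\preccurlyeq x_{\gamma+1}x_{\gamma+2}$.

**Definition (Local Maps):** A *local map* of block $k$ is a collection $\tau=(\tau_x)$ of permutations of $\mathbb F_2^{s_k}$, indexed by $x\in\mathbb F_2^{\gamma_k}$. If the block is free, these permutations are arbitrary. Otherwise we require

$$\tau_x(y)=A(x)\,y+b(x),\tag{1}$$

where $A(x)\in\mathrm{GL}(2,s_k)$ depends only on $x_0,\dots,x_{p_k-1}$, and every entry of $b$ lies in the span of $T_k$.

Consider the last block and drop its index. Write points as $(x,y)\in\mathbb F_2^\gamma\times\mathbb F_2^s$, and let $y^S=\prod_{i\in S}y_i$. The variables $y_i$ can be permuted freely, so every $\mathcal C\in\mathcal F$ has the form

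$$\mathcal C=\bigoplus_{S}\mathcal C_{|S|}\,y^S,\qquad \mathcal C_0\supseteq\dots\supseteq\mathcal C_s,\qquad x_i\,\mathcal C_d\subseteq\mathcal C_{d-1}\quad(i<\gamma,\ d\ge1),\tag{2}$$

with decreasing codes $\mathcal C_d\subseteq R_\gamma$. Let $\mathcal F'$ be the family of all these *coefficient codes*.

Apply the three substitution tests to $f=uy^S$ with $0\notin S$ and $u\in\mathcal C_{|S|+1}$. In the second and third tests, the sets $S$ that contain the index of a substituted $y$-variable give conditions already implied by (2). The remaining conditions and Lemma 1 give

$$\operatorname{span}T=\bigcap_{\mathcal C\in\mathcal F}\bigcap_{d=1}^{s}(\mathcal C_{d-1}:\mathcal C_d),\qquad R_p=\bigcap_{\mathcal C\in\mathcal F}\bigcap_{d=1}^{s-1}(\mathcal C_d:\mathcal C_d)\quad(s\ge2).\tag{3}$$

They also show that the last block is free if and only if

$$s\ge3\quad\text{and}\quad\mathcal C_1=\dots=\mathcal C_{s-1}\ \text{ for all }\mathcal C\in\mathcal F.\tag{4}$$

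**Theorem 1 (Last Block):** Let $n\ge1$. A permutation $\pi$ of $\mathbb F_2^n$ belongs to $\operatorname{Aut}(\mathcal F)$ if and only if

$$\pi(x,y)=(\sigma(x),\tau_x(y)),\tag{5}$$

where $\sigma\in\operatorname{Aut}(\mathcal F')$ and $\tau$ is a local map of the last block.

*Proof:* See Appendix A.

## IV. The Automorphism Group of Polar Codes

Split a point of $\mathbb F_2^n$ along the blocks as $(z_0,\dots,z_{m-1})$, with $z_k\in\mathbb F_2^{s_k}$.

**Definition (Block Lower-Triangular Polynomial Group, BLTP):** The set $\mathrm{BLTP}(\mathcal F)$ consists of all permutations

$$z_k'=\tau^{(k)}_{(z_0,\dots,z_{k-1})}(z_k),\qquad 0\le k<m,\tag{6}$$

where $\tau^{(k)}$ is a local map of block $k$. Different choices of local maps give different permutations.

**Theorem 2 (Automorphisms of Polar Codes):** For every decreasing monomial code $\mathcal C$,

$$\operatorname{Aut}(\mathcal C)=\mathrm{BLTP}(\mathcal C).$$

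The same holds for every family of such codes.

*Proof:* We use induction on the number of blocks, the case $n=0$ being trivial. An exchange or substitution that involves only $x_0,\dots,x_{\gamma-1}$ acts separately on each summand of (2). Hence the blocks of $\mathcal F'$ are the first $m-1$ blocks of $\mathcal F$, with the same parameters. Theorem 1 gives the last line of (6), and the induction hypothesis for $\mathcal F'$ gives the others. ∎

The affine maps of the form (6) are exactly the elements of $\mathrm{BLTA}(\mathbf s,n)$, which recovers [3] and [5].

**Corollary (Generators):** The admissible gates generate $\operatorname{Aut}(\mathcal C)$. For $n\ge3$, we have $\operatorname{Aut}(\mathcal C)=\mathrm{BLTA}(\mathbf s,n)$ if and only if there is no $j$ with $x_j\Rightarrow x_ix_l$, where $i$ and $l$ are the two smallest indices other than $j$.

*Proof:* A map (6) is a product of maps (6) that each change only one block. Since $\mathrm{GL}(2,s)$ is generated by row additions, the local maps (1) are generated by $y_i\mapsto y_i+b_i(x)$ with $b_i\in\operatorname{span}T_k$, and by $y_i\mapsto y_i+c(x)y_l$ with $c\in R_{p_k}$ and $l\ne i$. The local maps of a free block are generated by those that transpose, for one value of $x$, two points differing in one coordinate.

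Each of these generators adds to one coordinate a function of the other coordinates. It is therefore a product of admissible gates. Thus all automorphisms are affine exactly when no admissible monomial has degree at least two. Since the admissible monomials form a decreasing set, it suffices to test the smallest quadratic one. ∎

For example, the $(32,21)$ code with maximal monomials $x_0x_2x_4$ and $x_3x_4$ has $\mathbf s=[1,2,2]$, $(p_k)=(0,1,1)$ and $(t_k)=(1,2,6)$. Its automorphism $x_3\mapsto x_3+x_0x_4$ applies different matrices to the last block for $x_0=0$ and $x_0=1$.

The corollary fails for sets that are only closed under division. For $I=\{1,x_0,x_1,x_2,x_3,x_0x_1,x_2x_3\}$, each admissible gate acts within one of the pairs $(x_0,x_1)$ and $(x_2,x_3)$. Exchanging the two pairs is nevertheless an automorphism.

### A. Number of Automorphisms

Counting local maps gives

$$|\operatorname{Aut}(\mathcal C)|=\prod_{k\text{ free}}\big((2^{s_k})!\big)^{2^{\gamma_k}}\prod_{k\text{ not free}}2^{s_kt_k}\,|\mathrm{GL}(2,s_k)|^{2^{p_k}}.\tag{7}$$

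For $N=8$, this agrees with all eight values obtained by exhaustive search in [6]. For instance, $I=\{1,x_0\}$ gives $2\cdot2^4\cdot6^2=1152$.

Table I evaluates (7) for the six non-RM codes simulated in [3]. In all of them every $p_k$ is zero, and the only free block is the first block of the last code.

**Table I.** Affine and full automorphism groups.

| $(N,K)$ | Design or $I_{\min}$ | $\mathbf s$ | $(t_k)$ | Order of BLTA | Index of BLTA in Aut |
|---|---|---|---|---|---|
| (128,64) | Bhattacharyya, 1 dB | [2,2,1,1,1] | (1,3,6,14,19) | $2.42\cdot10^{9}$ | $2^{21}$ |
| (128,64) | {27,56} | [3,4] | (1,8) | $1.78\cdot10^{12}$ | $2^{16}$ |
| (128,64) | {23,112} | [4,3] | (1,5) | $1.78\cdot10^{12}$ | $1$ |
| (256,128) | Bhattacharyya, 1 dB | [2,1,1,1,1,1,1] | (1,3,4,5,7,8,18) | $2.06\cdot10^{11}$ | $2^{12}$ |
| (256,128) | {31,99} | [5,3] | (1,6) | $1.41\cdot10^{16}$ | $1$ |
| (256,128) | {31,57} | [3,5] | (1,7) | $1.41\cdot10^{16}$ | $30\cdot2^{15}$ |

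The gap can be exponential in $N$. The $\beta$-expansion design [10] selects the monomials of smallest weight $\sum_{i\in\operatorname{ind}(f)}\beta^i$, with $\beta=2^{1/4}$. Let $n\ge11$. Since $\beta^{10}(\beta-1)>1$, every $a\in\mathcal M_{n-11}$ has weight less than $\beta^{n-1}$, so $x_{n-1}\Rightarrow a$. At every rate, these codes therefore have at least $2^{N/2048}$ automorphisms, of which fewer than $2^{n^2+n}$ are affine.

### B. Sampling Automorphisms

A substitution test takes at most $K$ look-ups in $I$. All parameters follow from $\sum_k2^{\gamma_k}+O(n^2)=O(N)$ tests.

Let $\Gamma_k$ be the symmetric group of $\mathbb F_2^{s_k}$ if block $k$ is free, and $\mathrm{GL}(2,s_k)$ otherwise. The *components* of an automorphism in block $k$ are the $2^{p_k}$ elements of $\Gamma_k$ given by $\tau^{(k)}_x$ in the free case and by $A(x)$ otherwise. Since the form (6) is unique, the following independent choices give a uniformly random automorphism.

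1. For every block, draw the $2^{p_k}$ components uniformly from $\Gamma_k$.
2. For every non-free block, draw the $s_kt_k$ coefficients of $b$ uniformly from $\mathbb F_2$.

### C. Equivalent Codes

Call a permutation *triangular* if it preserves every $\Pi_j$. Equivalently, it adds to each $x_j$ a function of $x_0,\dots,x_{j-1}$. The triangular permutations form a group of order $2^{N-1}$, which is a Sylow 2-subgroup of the symmetric group.

Let $U_k\le\Gamma_k$ and $P\le\operatorname{Aut}(\mathcal C)$ be the subgroups of triangular elements. In both cases for $\Gamma_k$, the group $U_k$ is a Sylow 2-subgroup. A map (6) is triangular exactly when its components lie in the groups $U_k$. Thus $P$ has odd index $\prod_k[\Gamma_k:U_k]^{2^{p_k}}$ and is a Sylow 2-subgroup of $\operatorname{Aut}(\mathcal C)$.

Now let $y=x_{n-1}$ denote the last variable alone, and write $\mathcal C=\mathcal C^0\oplus y\,\mathcal C^1$. A triangular permutation has the form $\pi(x,y)=(\sigma(x),y+b(x))$ with $\sigma$ triangular, and

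$$(c_0+yc_1)\circ\pi=c_0\circ\sigma+b\cdot(c_1\circ\sigma)+y\,(c_1\circ\sigma).\tag{8}$$

**Theorem 3 (Equivalence):** If two decreasing monomial codes satisfy $\mathcal C\circ\rho=\mathcal D$ for some permutation $\rho$, then $\mathcal C=\mathcal D$.

*Proof:* We use the Sylow argument familiar from isomorphism problems for Cayley objects [11]. Let $P$ and $P'$ be the triangular subgroups of $\operatorname{Aut}(\mathcal C)$ and $\operatorname{Aut}(\mathcal D)$. Both $\rho^{-1}P\rho$ and $P'$ are Sylow 2-subgroups of $\operatorname{Aut}(\mathcal D)$. After composing $\rho$ with an automorphism of $\mathcal D$, we may assume that they are equal. Then $\rho(\Pi_j)$ is invariant under $P\supseteq\mathrm{LTA}(2,n)$ and has $2^j$ classes. By Lemma 2 it equals $\Pi_j$, so $\rho$ is triangular.

It remains to show that a triangular equivalence forces equality. This is clear for $n=0$. For $n\ge1$, Eq. (8) gives $\mathcal C^0\circ\sigma=\mathcal D^0$ and $\mathcal C^1\circ\sigma=\mathcal D^1$, and induction on $n$ applies. ∎

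## V. Polar Codes under Automorphism SC Decoding

Let $L:\mathbb F_2^n\to\mathbb R$ be a vector of log-likelihood ratios. Let $\boxplus$ be a check-node rule that is symmetric and odd in each argument, such as sum-product or min-sum. To avoid dependence on tie-breaking, we let $\mathrm{SC}_{\mathcal C}(L)$ be the *set* of possible decoder outputs.

For $n=0$, this set is $\{0\}$ if $\mathcal C=0$, and $\{c\in\mathbb F_2:(-1)^cL\ge0\}$ otherwise. For $n\ge1$, put $L_i(x)=L(x,i)$. The outputs are the words $u+yv$ with

$$v\in\mathrm{SC}_{\mathcal C^1}(L_0\boxplus L_1),\qquad u\in\mathrm{SC}_{\mathcal C^0}\big(L_0+(-1)^vL_1\big).\tag{9}$$

An automorphism $\pi$ defines the decoder $L\mapsto\mathrm{SC}_{\mathcal C}(L\circ\pi)\circ\pi^{-1}$. It is *SC-invariant* if this decoder equals $\mathrm{SC}_{\mathcal C}$. The SC-invariant automorphisms form a group $H$, and distinct decoders correspond to the cosets of $H$. For affine automorphisms, this viewpoint is due to [12]. The inclusion $\mathrm{LTA}\subseteq H$ was shown in [2], and the affine part of $H$ is the subject of [13].

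For $g\in\Gamma_k$, let $\hat g$ be the automorphism that applies $g$ to block $k$ and fixes all other variables. Put $Q_k=\{g\in\Gamma_k:\hat g\in H\}$.

**Theorem 4 (SC Decoders):** Let $\mathcal C$ be a decreasing monomial code.

1. Every triangular automorphism is SC-invariant.
2. An automorphism is SC-invariant if and only if, for each $k$, all its components in block $k$ lie in $Q_k$.
3. The full group yields exactly $\prod_k[\Gamma_k:Q_k]^{2^{p_k}}$ distinct decoders.

*Proof:* We extend the recursive argument for LTA in [2]. First, for $c\in\mathcal C$,

$$\mathrm{SC}_{\mathcal C}\big((-1)^cL\big)=\mathrm{SC}_{\mathcal C}(L)+c.\tag{10}$$

This holds for $n=0$. For $c=c_0+yc_1$, the first input in (9) is multiplied by $(-1)^{c_1}$, so by induction $v$ becomes $v+c_1$. The second input is then multiplied by $(-1)^{c_0}$, so $u$ becomes $u+c_0$.

We prove 1) by induction on $n$. Let $\pi(x,y)=(\sigma(x),y+b(x))$ be a triangular automorphism. By (8), $\sigma$ preserves $\mathcal C^0$ and $\mathcal C^1$, and $b\,\mathcal C^1\subseteq\mathcal C^0$. Replace $L$ by $L\circ\pi$. Since $\boxplus$ is symmetric, the first input in (9) becomes $(L_0\boxplus L_1)\circ\sigma$, whose outputs are the words $v\circ\sigma$. For such an output, the second input is

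$$(-1)^{b\cdot(v\circ\sigma)}\cdot\big((L_0+(-1)^vL_1)\circ\sigma\big).$$

By (10) and induction, its outputs are the words $u\circ\sigma+b\cdot(v\circ\sigma)$. By (8), the complete outputs are the words $(u+yv)\circ\pi$, as required.

Statement 2) holds for every group between $P$ and $\operatorname{Aut}(\mathcal C)$, as shown in Appendix B. Statement 3) follows by counting components. ∎

By 2), BLTA alone yields $\prod_kE_k$ decoders, where $E_k=[\mathrm{GL}(2,s_k):Q_k\cap\mathrm{GL}(2,s_k)]$. Passing to the full group replaces the factor $E_k$ of a non-free block by $E_k^{2^{p_k}}$.

In particular, if no block is free and all $p_k$ vanish, non-affine automorphisms give no new SC decoder. This applies to the first five codes of Table I, even though their groups are up to $2^{21}$ times larger than BLTA. Theorem 4 counts decoders and makes no claim about their error rates.

## VI. Conclusion

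We have determined all automorphisms of every decreasing monomial code. They are the block lower-triangular polynomial maps (6), whose parameters follow from substitution tests on the information set. The full group can be exponentially larger than BLTA, but it provides additional SC decoders only through free blocks and blocks with $p_k>0$. Whether designs with such blocks improve the error rate of ensemble decoding remains to be studied.

## Appendix

### A. Proof of Theorem 1

Let $G=\operatorname{Aut}(\mathcal F)$. In this proof, we *define* $\gamma$ as the largest index below $n$ for which $G$ preserves $\Pi_\gamma$, and we put $s=n-\gamma$. Step 2 shows that $\gamma$ is the start of the last block.

Every $\pi\in G$ has the form (5) for some permutations $\sigma$ and $\tau_x$. Let $G_0$ be the normal subgroup of elements with $\sigma=\mathrm{id}$.

**Step 1: The fiber group is doubly transitive.** Let $W=\{\tau_0:\pi\in G_0\}$. By (F1), $W$ contains $\mathrm{LTA}(2,s)$, and $G$ contains the translations $(x,y)\mapsto(x+v,y)$. Conjugating by these translations shows that $G_0$ induces the same group $W$ over every $x$. Conjugating $G_0$ by an arbitrary $\pi\in G$ then gives

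$$\tau_xW\tau_x^{-1}=W\qquad\text{for all }\pi\in G\text{ and all }x.\tag{11}$$

Suppose that $W$ preserves the partition $\Pi_j$ of $\mathbb F_2^s$ for some $0<j<s$. By (11), $W$ also preserves $\tau_x(\Pi_j)$. This partition has $2^j$ classes, so it equals $\Pi_j$ by Lemma 2. Hence $G$ preserves the partition $\Pi_{\gamma+j}$ of $\mathbb F_2^n$, contrary to the choice of $\gamma$. By Lemma 2, $W$ is doubly transitive.

**Step 2: The variables $y$ form the last block.** Write $\mathcal C\in\mathcal F$ in two ways:

$$\mathcal C=\bigoplus_S\mathcal C_S\,y^S=\bigoplus_{u\in\mathcal M_\gamma}u\,D_u .$$

Here the $\mathcal C_S$ are decreasing codes in $x$, and $D_u=\operatorname{span}\{y^S:u\in\mathcal C_S\}$ is a decreasing code in $y$. For $\pi\in G_0$, expand

$$y^S\circ\pi=\sum_{S'}a_{S,S'}(x)\,y^{S'}.$$

Since $(c\,y^S)\circ\pi\in\mathcal C$ for every $c\in\mathcal C_S$, we have

$$a_{S,S'}\in(\mathcal C_{S'}:\mathcal C_S).\tag{12}$$

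By Lemma 1, $a_{S,S'}\ne0$ implies $\mathcal C_S\subseteq\mathcal C_{S'}$. Thus, if $y^S\in D_u$, then

$$y^S\circ\tau_0=\sum_{S'}a_{S,S'}(0)\,y^{S'}\in D_u .$$

So $W\subseteq\operatorname{Aut}(D_u)$, and Lemma 3 shows that every $D_u$ is an RM code.

Consequently, all permutations of the variables $y$ lie in $G$. If $\gamma>0$, the exchange of $x_{\gamma-1}$ and $y_0$ does not preserve $\Pi_\gamma$, so it does not lie in $G$. The variables $y$ therefore form exactly the last block, and (2)–(4) apply.

**Step 3: The free case.** Let $\mathcal C\in\mathcal F$. By (2) and (4), $x_i\mathcal C_1=x_i\mathcal C_2\subseteq\mathcal C_1$ for all $i<\gamma$. A nonzero $\mathcal C_1$ contains $1$, so $\mathcal C_1$ is either $0$ or $R_\gamma$.

If $\mathcal C_1=0$, then $\mathcal C=\mathcal C_0$ consists of functions of $x$ alone. If $\mathcal C_1=R_\gamma$, then $\mathcal C_0=\dots=\mathcal C_{s-1}=R_\gamma$. The coefficient of $y_0\cdots y_{s-1}$ in a function $f$ is $\sum_yf(x,y)$, so in this case

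$$\mathcal C=\Big\{f:\ \sum_yf(\cdot,y)\in\mathcal C_s\Big\}.$$

Whatever the permutations $\tau_x$ are, a map (5) preserves $\mathcal C$ exactly when $\sigma$ preserves $\mathcal C_0$ in the first case, or $\mathcal C_s$ in the second. The remaining coefficient codes are $0$ or $R_\gamma$ and impose no condition. This proves the theorem for a free block. From now on, the block is not free.

**Step 4: Every $\tau_x$ is affine.** Since all $D_u$ are RM codes, $G_0$ contains $\hat g:(x,y)\mapsto(x,g(y))$ for every $g\in\mathrm{GA}(2,s)$. Hence $W\supseteq\mathrm{GA}(2,s)$.

For $s\le2$, every permutation of $\mathbb F_2^s$ is affine. For $s\ge3$, Eq. (4) provides a code $\mathcal C\in\mathcal F$, an index $1\le d\le s-2$ and a monomial $u\in\mathcal C_d\setminus\mathcal C_{d+1}$. Then $D_u=\mathrm{RM}(d,s)$, and (F3) gives $W\subseteq\mathrm{GA}(2,s)$. In all cases, $W=\mathrm{GA}(2,s)$.

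The translations form the unique minimal normal subgroup of $\mathrm{GA}(2,s)$. By (11), every $\tau_x$ normalizes this subgroup and is therefore affine. So every $\pi\in G$ has

$$\tau_x(y)=A(x)y+b(x).$$

**Step 5: $A(x)$ depends only on $x_0,\dots,x_{p-1}$.** For $s=1$ we have $A=1$, so assume $s\ge2$.

First let $\pi\in G_0$, and fix $\mathcal C\in\mathcal F$ and $1\le d\le s-1$. For $|S|=|S'|=d$, the coefficient $a_{S,S'}(x)$ is the minor of $A(x)$ with rows $S$ and columns $S'$. By (12) and Lemma 1, all these minors lie in $(\mathcal C_d:\mathcal C_d)=R_q$ for some $q$.

The minors of order $d$ determine an invertible binary matrix. Indeed, they determine the image of every $d$-dimensional subspace. Since $d<s$, every line is an intersection of such subspaces, and a line has only one nonzero vector. Hence $A(x)$ depends only on $x_0,\dots,x_{q-1}$. This holds for all $\mathcal C$ and $d$, so (3) gives the claim for $\pi\in G_0$.

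Now let $\pi\in G$ and $g\in\mathrm{GL}(2,s)$. The element $\pi^{-1}\hat g\pi\in G_0$ has linear part $A(x)^{-1}gA(x)$. If $x$ and $x'$ agree in their first $p$ coordinates, the case just proved shows that $A(x')A(x)^{-1}$ commutes with every $g$. The center of $\mathrm{GL}(2,s)$ is trivial, so $A(x)=A(x')$.

**Step 6: Every such $A$ occurs.** Let $A(x)\in\mathrm{GL}(2,s)$ depend only on $x_0,\dots,x_{p-1}$, and put $\lambda_A(x,y)=(x,A(x)y)$. We claim that $\lambda_A\in G$, and we may again assume $s\ge2$.

For $S\ne\emptyset$, the expansion of $y^S\circ\lambda_A$ has coefficients $a_{S,S'}\in R_p$ and involves only sets with $|S'|\le|S|$. If $|S'|=s$, then $S'=S$ and the coefficient is $\det A=1$. Otherwise, $d=\max(|S'|,1)$ satisfies $d\le|S|$ and $1\le d\le s-1$. By (2) and (3),

$$a_{S,S'}\,\mathcal C_{|S|}\subseteq a_{S,S'}\,\mathcal C_d\subseteq\mathcal C_d\subseteq\mathcal C_{|S'|}.$$

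Functions of $x$ alone are fixed by $\lambda_A$. Hence $\lambda_A$ preserves every $\mathcal C\in\mathcal F$.

**Step 7: The maps $\sigma$ and $b$.** Let $\pi\in G$. By Steps 5 and 6, $G$ contains

$$\pi'=\pi\circ\lambda_A^{-1}:(x,y)\mapsto(\sigma(x),y+b(x)).$$

For $c\in\mathcal C_{|S|}$, the coefficient of $y^S$ in $(c\,y^S)\circ\pi'$ is $c\circ\sigma$. Thus $\sigma\in\operatorname{Aut}(\mathcal F')$, and $(\sigma,\mathrm{id})\in G$ by (2). It follows that $\mu_b:(x,y)\mapsto(x,y+b(x))$ also lies in $G$.

For $i\in S$, the coefficient of $y^{S\setminus\{i\}}$ in $(c\,y^S)\circ\mu_b$ is $c\,b_i$. Hence $b_i\in(\mathcal C_{d-1}:\mathcal C_d)$ for all $\mathcal C$ and all $1\le d\le s$. By (3), $b_i\in\operatorname{span}T$. So $\tau$ is a local map.

Conversely, let $\sigma\in\operatorname{Aut}(\mathcal F')$ and let $\tau$ be a local map. Then (5) is the product $(\sigma,\mathrm{id})\circ\mu_b\circ\lambda_A$. The first factor lies in $G$ by (2), and the last by Step 6. The middle factor is a product of admissible gates, because the variables $y_i$ are interchangeable. ∎

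### B. Groups Containing the Triangular Automorphisms

Let $H\le\operatorname{Aut}(\mathcal F)$ be any group that contains all triangular automorphisms, and put $Q_k=\{g\in\Gamma_k:\hat g\in H\}$. We show by induction on the number of blocks that $H$ consists of the automorphisms whose components lie in the groups $Q_k$. Consider the last block and drop its index.

An element of $\Gamma$ that normalizes $U$ permutes the partitions invariant under $U$ and the translations. By Lemma 2, it preserves each $\Pi_j$ and so lies in $U$. Since $U$ is a Sylow 2-subgroup of $\Gamma$, the Frattini argument gives

$$U\le Q\trianglelefteq Q'\le\Gamma\quad\Longrightarrow\quad Q'=Q\,N_{Q'}(U)=Q.\tag{13}$$

Taking components is a homomorphism from $G_0$ onto the direct product of $2^p$ copies of $\Gamma$. Its kernel is trivial for a free block and consists of the maps $\mu_b$ otherwise. In both cases, the kernel lies in $H$.

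The image $\bar H$ of $H\cap G_0$ contains the product of the copies of $U$. The intersection of $\bar H$ with one factor contains $U$ and is normal in the projection of $\bar H$ to that factor. By (13), the intersection equals the projection. Thus $\bar H$ is the direct product of its projections.

The translations of $x$ lie in $H$ and permute the factors transitively, so all projections are the same subgroup of $\Gamma$. This subgroup is $Q$, since $\hat g$ has all its components equal to $g$. Therefore $H\cap G_0$ consists of the elements of $G_0$ with all components in $Q$.

Let $\pi\in H$ have the form (5). For $g\in Q$, we have $\pi^{-1}\hat g\pi\in H\cap G_0$. Hence every component of $\tau$ normalizes $Q$, and so lies in $Q$ by (13). It follows that $(\mathrm{id},\tau)\in H$, and then $(\sigma,\mathrm{id})\in H$.

We conclude that a map (5) lies in $H$ if and only if the components of $\tau$ lie in $Q$ and $\sigma$ lies in $H'=\{\sigma:(\sigma,\mathrm{id})\in H\}$. The group $H'$ contains all triangular automorphisms of $\mathcal F'$ and has the same groups $Q_k$ for the earlier blocks. The induction hypothesis applied to $H'$ completes the proof. ∎
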